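\documentclass[prd,aps,letterpaper]{revtex4}
\usepackage{amsmath,amssymb}
\def\ep{\epsilon}
\def\bz{{\bar z}}

\begin{document}
\title{Black branes of $D$ dimensional Einstein-Gauss-Bonnet gravity at finite coupling: existence, entropy bounds and the critical mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study static black branes with horizon $S^2\times T^{D-4}$ in Einstein-Gauss-Bonnet gravity without expanding in the coupling $\alpha>0$. For every $D\ge5$ we prove that a regular brane exists if and only if its radius exceeds the bound known from the horizon expansion, and that it is then unique. Each brane obeys a Penrose inequality, which gives a mass gap, and satisfies $2/(1+4\alpha/r_h^2)<M/TS<2$. On the branch that extends to large mass, the first order entropy is a strict lower bound for the exact entropy. For $D\ge6$ the entropy of this branch crosses that of the Boulware-Deser black hole exactly once if the torus exceeds a threshold size, and never otherwise.
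\end{abstract}
\maketitle

\section{Introduction}

The Gauss-Bonnet term is the lowest curvature correction to Einstein gravity that leaves the field equations of second order~\cite{lovelock}, and it appears in the low energy action of string theory~\cite{zwiebach}. The spherical black holes of the resulting theory are known in closed form, thanks to Boulware and Deser (BD)~\cite{bd}. When $D-4$ dimensions form a torus, they compete with black branes wrapping the torus, for which no closed form is known.

Kobayashi and Tanaka (KT)~\cite{kt} constructed the $D=5$ string numerically and found that its radius is bounded below. Sahabandu, Suranyi, Vaz and Wijewardhana (SSVW)~\cite{ssvw} extended this necessary condition to all $D$. They computed the brane entropy to second order in $\alpha$, compared it with the BD entropy at $D=6$, and found a critical mass below which the black hole dominates. Suranyi, Vaz and Wijewardhana~\cite{svw} later followed the $D=5$ string numerically to its end point and argued from the horizon expansion that higher dimensions behave similarly. Brihaye, Delsate and Radu~\cite{bdr} treated strings, with one compact dimension, numerically up to $D=10$. Strings have also been expanded at large $D$ and large $\alpha$~\cite{large}. Most recently Figueras, Kov\'acs and Yao~\cite{fky} revisited $D=5$, using the implicit function theorem at small coupling and numerical methods beyond it.

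To our knowledge the horizon bound has not been proved sufficient in any dimension, and for $D\ge6$ the branes are known only through expansions. A horizon expansion cannot settle the question, because the equations may become singular at a finite distance from the horizon. We show that this never happens, for any $D\ge5$ and any admissible radius. We then replace the truncated entropy of SSVW by exact inequalities, which are strong enough to determine the number of crossings.

In Sec.~II we collect what we need about black holes. In Sec.~III we construct the branes and derive their thermodynamics. Sec.~IV compares the entropies and Sec.~V is a summary. Appendix A reduces the field equations and Appendix B proves the algebraic inequalities used in the construction.

\section{Black holes in Einstein-Gauss-Bonnet gravity}

We take the action
\begin{equation}
\frac1{16\pi G_D}\int d^Dx\sqrt{-\det g_{ab}}\,\left[R+\alpha\left(R^2-4R_{ab}R^{ab}+R_{abcd}R^{abcd}\right)\right],\qquad\alpha>0.
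\end{equation}
There are $p=D-4$ compact dimensions of asymptotic length $L$, and $G_4=G_D/L^p$.

A BD black hole of radius $r_b$ has~\cite{bd,myers}
\begin{equation}
M=\frac{(p+2)\Omega_{p+2}}{16\pi G_D}r_b^{p+1}(1+a_b),\qquad
S_{\rm BD}=\frac{\Omega_{p+2}}{4G_D}r_b^{p+2}\Big(1+\frac{2(p+2)}pa_b\Big),
\end{equation}
where $a_b=p(p+1)\alpha/r_b^2$ and $\Omega_{p+2}$ is the volume of the unit sphere. Hence
\begin{equation}
\gamma\equiv\frac{d\ln S_{\rm BD}}{d\ln M}=\frac{p(p+2)(1+a_b)(1+2a_b)}{[p+1+(p-1)a_b]\,[p+2(p+2)a_b]}.
\end{equation}
The numerator exceeds the denominator by $p+(p-4)a_b+2(p+2)a_b^2>0$. For $p\ge2$ the ratio $S_{\rm BD}/M$ therefore increases from $0$ to $\infty$ as a function of $G_DM$.

Moreover, $\gamma<(p+2)/(p+1)$ exactly when $a_b<(p+2)/2$. At $a_b=(p+2)/2$ we have
$(S_{\rm BD}/M)^2=128\pi^2\alpha(p+1)^3/[p(p+2)^3]$, which is below $64\pi^2\alpha$ for $p\ge2$. Thus
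\begin{equation}
\gamma<\frac{p+2}{p+1}\qquad\text{whenever}\qquad\frac{S_{\rm BD}}M\ge8\pi\sqrt\alpha,\quad p\ge2.
\label{gamma}
\end{equation}

\section{Black branes}

In terms of the proper radial distance $\ell$ the brane metric is
\begin{equation}
ds^2=-e^{2A(\ell)}dt^2+d\ell^2+r(\ell)^2d\Omega_2^2+e^{2\Phi(\ell)/p}\sum_{i=1}^pdw_i^2 .
\label{metric}
\end{equation}
We call a smooth solution a \emph{regular brane} if
\begin{itemize}
\item it has a horizon at $\ell=0$, with radius $r_h$ and surface gravity $\kappa>0$;
\item $A$, $\Phi$, $r'-1$ and the curvature tend to zero at infinity;
\item no surface $\ell={\rm const}\ge0$ is characteristic, that is, the determinant (\ref{det}) of the second derivatives in the field equations never vanishes.
\end{itemize}
Put $\ep=1/p$, $\lambda=1+2\ep$ and $\ep_i=1-i\ep$. Let $g_c$ be the unique positive zero of
\begin{equation}
{\cal D}(g)=\lambda^2(1-3g^2)-18\ep g^3 .
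\end{equation}
With $g=4\alpha/r_h^2$ this is the horizon discriminant of SSVW, up to a constant factor. Our first result is the following.

\medskip
\emph{For every $D\ge5$, a regular brane of radius $r_h$ exists if and only if $g_h\equiv4\alpha/r_h^2<g_c$. It is unique. In units of $r_h$ it depends analytically on $g_h\in[0,g_c)$.}

\subsection{Field equations}

A prime denotes $d/d\ell$ and a dot denotes $d/d\ln r$. We use the variables
\begin{equation}
g=\frac{4\alpha}{r^2},\quad x=r'^2,\quad y=x\dot A,\quad z=-\dot\Phi,\quad k=g(1-x),\quad j=gxz,
\end{equation}
and the polynomials
\begin{align}
P&=1+j(1-\tfrac12\ep_1z),&Q&=1+k+\ep_1j(2-\tfrac12\ep_2z),\nonumber\\
\tau_1&=1-\ep_1z+\tfrac16\ep_1\ep_2z^2,&\tau_2&=1-\tfrac23\ep_2z+\tfrac1{12}\ep_2\ep_3z^2 .
\end{align}
The radial constraint determines $y$:
\begin{equation}
(2P-zQ)\left(y-\tfrac12\ep_1xz\right)=1-x+(1+\ep)xz\left[1+\tfrac12\ep_1jz(1-\tfrac14\ep_2z)\right],
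\label{constraint}
\end{equation}
where $2P-zQ=2-z(1+g)+3j\tau_1$.

The other equations become short in terms of the ratios
\begin{equation}
\rho=1+u=\frac QP,\qquad h=\frac jP,\qquad n=\frac{g(y+\ep xz)}P,
\end{equation}
and the abbreviations
\begin{equation}
\omega=1+\ep z,\quad\bz=(1+\ep)z,\quad\iota=\omega h,\quad\theta=2-z\rho,\quad N=\theta n,\quad W=zn .
\end{equation}
The constraint then reads
\begin{equation}
N=u(1-\iota)+2\ep\iota+\ep_1\iota^2+\sigma,\qquad
\sigma=\lambda h\left(P^{-1}-\tfrac12\bz-\tfrac18\ep_1hz\bz\right).
\label{N}
\end{equation}
As shown in Appendix A, the remaining equations are
\begin{equation}
\dot g=-2g,\qquad g\dot x=2P\Big(n-\ep h-\rho\frac F\Delta\Big),\qquad gx\dot z=P\Big(\iota-\theta\frac F\Delta\Big),
\label{system}
\end{equation}
where
\begin{gather}
F=-\tfrac12UW^2+bW-C,\qquad\Delta=b-UW,\qquad U=3u^2+6\ep u+4\ep^2-1,\nonumber\\
b=\rho(\lambda-u+\rho\iota)-2(u+\ep)N,\qquad C=\tfrac12N^2+N(u-\rho\iota)-\rho\sigma .
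\label{FD}
\end{gather}
The determinant of the second derivatives is $P^3\Delta$.

Three consequences of these equations do not involve $\Delta$. First,
\begin{equation}
J=r^2Qe^{A+\Phi}(A'-\ep\Phi')=\kappa e^{\Phi_h}(r_h^2+4\alpha)
\label{J}
\end{equation}
is constant. For $D=5$ this integral is due to KT. Second, define
\begin{equation}
I=J\,\frac{2n-h\Gamma}{\rho n},\qquad\Gamma=2\ep+\frac{1-k-\ep_1\ep_2jz/6}P .
\end{equation}
Then
\begin{equation}
I'=2ge^{A+\Phi}z\left[y(1-x\tau_1)-\tfrac12\ep_1xz(1-x\tau_2)\right].
\label{I}
\end{equation}
Third, with $\eta=g(1-x\tau_1)$, $B=2-z(1+\eta)$ and $X=\sqrt x\,B$,
\begin{equation}
\sqrt x\,\dot X=1-\tfrac14X^2-\tfrac14xz^2Z,\qquad Z=\lambda+2\ep\eta-\eta^2+2\ep_1gx(\tau_2-\tau_1).
\label{X}
\end{equation}

\subsection{The horizon}

On a smooth horizon $h=0$ and $u=g_h$, and the field equations reduce to $N\equiv2n-\rho W=g_h$ and $F=0$. There $b=\lambda-3g_h^2$ and $C=3g_h^2/2$, so
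\begin{equation}
\Delta^2=b^2-2UC={\cal D}(g_h).
\end{equation}
The determinant tends to $\lambda>0$ at infinity, so for a regular brane it is positive on the horizon. This requires $g_h<g_c$ and selects the root $W=3g_h^2/(b+\sqrt{\cal D})$. It follows that $n>0$, and that $z_h=W/n$ obeys
\begin{equation}
0<z_h<\frac{6g_h}{\lambda+3g_h}<z_c\equiv\frac{6g_c}{\lambda+3g_c}.
\end{equation}

Since $\dot x=2y>0$ on the horizon, we may use $x$ as the independent variable. Then $dg/dx$ and ${\cal Z}\equiv x\,dz/dx$ are analytic functions of $(x,g,z)$. This remains true at $g=0$, after a common factor of $g$ is cancelled. On the horizon $\partial_zF=2g_h\Delta/\theta^2$, which gives ${\cal Z}=0$ and $\partial_z{\cal Z}=-1$. We write the equations as
\begin{equation}
g=g_h+\int_0^x\frac{dg}{dx}\,dx,\qquad z=z_h+\frac1x\int_0^x({\cal Z}+z-z_h)\,dx .
\end{equation}
For small $|x|$ the right hand sides define a contraction of a small ball in the norm $\sup|z-z_h|+K\sup|g-g_h|$, with $K$ large. This holds both for continuous and for holomorphic functions. There is thus exactly one local solution, and it is analytic in $x$ and $g_h$. Since $e^{2A}$ and $\ell^2$ have simple zeros in $x$, the horizon is smooth and nondegenerate.

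\subsection{From the horizon to infinity}

Just outside the horizon the solution satisfies the inequalities
\begin{equation}
0\le x\le1,\qquad0\le z\le z_c,\qquad xz^2\le\tfrac{16}{25},\qquad u\ge0
\label{region}
\end{equation}
strictly. We show that it does so at all radii.

In this region $P,Q\ge1$, $\Gamma>0$ and $0<\tau_1\le\min(1,\tau_2)$; see Appendix B. Both $P\theta$ and $B$ are at least $2-z_c(1+g_c)>0$. The constraint (\ref{constraint}) gives $y\ge\ep_1xz/2$, and (\ref{J}) gives $n>0$. By (\ref{I}), $I/J$ therefore increases from its horizon value $2/(1+g_h)$. This implies
\begin{equation}
u\le g_h,\qquad n\Big(1-\frac u{g_c}\Big)\ge\Lambda h\Gamma,\qquad\Lambda\equiv\frac{1+g_c}{2g_c}.
\label{key}
\end{equation}

Appendix B proves that the following hold wherever $0<g\le g_h<g_c$ and both (\ref{region}) and (\ref{key}) are satisfied.
\begin{enumerate}
\item[(i)] $\Delta>0$.
\item[(ii)] If $x,n>0$, then $x<1$ and $u>0$.
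\item[(iii)] If $x,n>0$, then $\dot z>0$ at $z=0$, $\dot z<0$ at $z=z_c$, and $(xz^2)\,\dot{}<0$ at $xz^2=16/25$.
\end{enumerate}
Also, (\ref{X}) shows that $X$ increases whenever it is small. Since $x\ge X^2/4$, $x$ stays bounded away from zero outside any neighborhood of the horizon.

Suppose that the solution, or the strictness of (\ref{region}), first failed at a finite radius. Up to that radius the orbit lies in a compact set on which $x$, $\theta$ and $\Delta$ are positive. It therefore extends beyond that radius, with $n>0$ by (\ref{J}). By (ii) and (iii) it cannot have reached the boundary of (\ref{region}) from inside. Hence the solution exists for all $r>r_h$, with $\Delta>0$.

At large $r$ the system (\ref{system}) becomes
\begin{equation}
x\dot z=-z+O(g),\qquad\dot x=\frac{2(1-x)(1-z)-(1+\ep)xz^2}{2-z}+O(g).
\end{equation}
The first equation gives $\dot z\le-z+O(r^{-2})$, so $z=O(1/r)$. The second then gives $1-x=O(1/r)$. The bounded functions $rz$ and $r(1-x)$ obey differential equations in $1/r$ that are analytic at $1/r=0$, so they are analytic there. After fixing the additive constants in $A$ and $\Phi$ we have, up to $O(r^{-2})$,
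\begin{equation}
A=-\frac mr,\qquad\Phi=\frac qr,\qquad x=1-\frac{2(m-q)}r .
\label{asym}
\end{equation}
The solution is a regular brane.

Each step depends analytically on $g_h$, also at $g_h=0$, where the solution is the Schwarzschild brane. This completes the proof. In particular, the $\alpha$ expansions of the thermodynamic quantities have a nonzero radius of convergence.

\subsection{Thermodynamics}

The ADM mass, the tension along each circle~\cite{ssvw}, the temperature and the Wald entropy~\cite{wald} are
\begin{equation}
G_4M=m-\frac q2,\qquad G_4L{\cal T}=\frac{m-(1+\ep)q}2,\qquad T=\frac\kappa{2\pi},\qquad
S=\frac{\pi e^{\Phi_h}(r_h^2+4\alpha)}{G_4}.
\end{equation}
At fixed $L$ and $\alpha$ they obey the first law $dM=T\,dS$, as we verify in Appendix A.

Evaluating (\ref{J}) at both ends gives $J=2G_4TS=m+\ep q$. This is the Smarr relation $M=TS+L{\cal T}$, known for strings from Ref.~\cite{bdr}. At infinity $I=2m-q=2G_4M$. Since $I$ increases strictly,
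\begin{equation}
\frac M{TS}>\frac2{1+g_h}.
\label{lower}
\end{equation}

For an inequality in the other direction we drop the second term of (\ref{I}), using $\ep_1(1-x\tau_2)\ge0$. This gives
\[
I'\le-8\alpha\,(e^A)'(e^\Phi)'(1-x\tau_1).
\]
The function $e^\Phi(r^2+4\alpha)$ increases because $z(1+g)<2$. So (\ref{J}) implies $(e^A)'\le\kappa(1+g)/Q$. In addition,
\[
Q-(1+g)(1-x\tau_1)=x\tau_1+\ep_1j(1-\tfrac13\ep_2z)>0 .
\]
Hence $I'<-8\alpha\kappa(e^\Phi)'$. Integrating from the horizon, where $I=2\kappa r_h^2e^{\Phi_h}$, we find
\begin{equation}
M<2T\Big(S-\frac{4\pi\alpha}{G_4}\Big).
\label{upper}
\end{equation}
In particular $M/TS<2$, the scalar charge $q$ is positive, and $(1-g_h)/2<L{\cal T}/M<1/2$. Both (\ref{lower}) and (\ref{upper}) are saturated to first order in $\alpha$.

To bound the mass we use a monotonic quasilocal mass, in the spirit of Geroch~\cite{geroch}. Let $\mu=1-X^2/4$, which is positive. By (\ref{X}),
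\begin{equation}
\big(re^{\Phi/2}\mu\big)\,\dot{}=re^{\Phi/2}\left(\tfrac12z\eta\mu+\tfrac18Bxz^2Z\right)>0,
\end{equation}
since $0\le\eta<1$ makes $Z$ positive. By (\ref{asym}), $r\mu\to2G_4M$. Thus $2G_4M>r_he^{\Phi_h/2}>r_h$. Every regular brane therefore obeys a Penrose inequality and has a mass gap:
\begin{equation}
S<4\pi G_4M^2(1+g_h),\qquad G_4M>\sqrt{\alpha/g_c}\,.
\label{penrose}
\end{equation}

By analyticity at $g_h=0$, the mass increases with $r_h$ when $r_h$ is large. We call the maximal interval $(r_1,\infty)$ on which it increases the \emph{main branch}, and denote the corresponding masses by $(M_1,\infty)$. This is the branch that the series of SSVW describes. For $D=5$, numerical work indicates that it is the whole family~\cite{kt,svw}.

On the main branch, (\ref{upper}) and the first law show that $(S-4\pi\alpha/G_4)/M^2$ decreases with $M$. Its limit is $4\pi G_4$. Therefore
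\begin{equation}
4\pi G_4M^2\Big(1+\frac\alpha{G_4^2M^2}\Big)<S<4\pi G_4M^2\Big(1+\frac{4\alpha}{r_h^2}\Big).
\label{entropy}
\end{equation}
The left side is the first order entropy of SSVW. The two sides agree to first order in $\alpha$.

\section{Comparison of the brane and black hole entropies}

Following the entropy argument of Gregory and Laflamme~\cite{gl}, as SSVW do, we compare a brane with the BD black hole of the same mass. The result is as follows.

\medskip
\emph{For each $D\ge6$ there is a length $L_*$, proportional to $\sqrt\alpha$, with these properties. If $L\le L_*$, then $S>S_{\rm BD}$ on the whole main branch. If $L>L_*$, there is exactly one critical mass $M_c$ on that branch, with $S<S_{\rm BD}$ below it and $S>S_{\rm BD}$ above it.}
\medskip

Let $f=\ln(S/S_{\rm BD})$. The lower bound in (\ref{entropy}) gives $S/M>8\pi\sqrt\alpha$. So (\ref{gamma}) applies wherever $f\le0$, and with (\ref{lower}) it gives
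\begin{equation}
\frac{df}{d\ln M}>\frac2{1+g_c}-\frac{p+2}{p+1}>0 .
\end{equation}
Here we used $g_c<1/2$ for $p=2$ and $g_c<1/\sqrt3$ for $p\ge3$. Also $f\to\infty$ at large $M$. Hence $f$ has at most one zero, and it has one exactly when its limit at $M_1$ is negative.

For the brane, $S/M$ is an increasing function of $G_4M$ alone, and $G_4M_1$ is independent of $L$. For the black hole, $S_{\rm BD}/M$ increases from $0$ to $\infty$ with $L^pG_4M$. The limit of $f$ at $M_1$ therefore decreases strictly with $L$ and vanishes at a single value $L_*$. This proves the statement.

The critical mass is restricted by the explicit inequalities
\begin{equation}
4\pi G_4M_c^2+\frac{4\pi\alpha}{G_4}<S_{\rm BD}(M_c)<4\pi(1+g_c)G_4M_c^2 .
\end{equation}

As an example take $D=6$, in units with $\alpha=1$. Then $G_4M>\sqrt2$, so $S/M>6\sqrt2\,\pi$. At a crossing this ratio equals $\pi r_b(r_b^2+24)/(r_b^2+6)$, which forces $r_b>5.8$. Using $G_4M<S/(4\pi M)$ and $L^2G_4M=2\pi r_b(r_b^2+6)/3$, we obtain
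\begin{equation}
L^2>\frac{8\pi}3\,\frac{(r_b^2+6)^2}{r_b^2+24}>225 .
\end{equation}
Thus $L_*\ge15\sqrt\alpha$. This exceeds the threshold quoted by SSVW, $L=2.376$ at $\alpha=0.1$, which is about $7.5\sqrt\alpha$.

\section{Summary}

We have proved that the horizon bound on toroidal Gauss-Bonnet black branes is also sufficient for their existence, in every dimension $D\ge5$, and that the regular brane of a given radius is unique. The inequalities (\ref{lower}), (\ref{upper}) and (\ref{penrose}) hold for the whole family. On the main branch they bound the entropy from both sides. For $D\ge6$ they show that the critical mass is unique and occurs only when the torus is large enough.

The scope of these results is limited in three ways. Uniqueness refers to solutions without characteristic surfaces. We have not decided whether the mass has a turning point before the minimal radius is reached. Finally, as in SSVW, the competitor is the uncompactified BD black hole, which only approximates a black hole localized on the torus. Dynamical stability is a separate question; for $D=5$ see Refs.~\cite{svw,fky}.

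\appendix
\section{Reduction of the field equations}

The curvature operator of (\ref{metric}) is diagonal. Let $H_a$ be the logarithmic $\ell$ derivative of the scale factor in the direction $a=t,\vartheta,\varphi,w_i$. The sectional curvatures are $K_{\ell a}=-H_a'-H_a^2$ and $K_{ab}=-H_aH_b$, with $1/r^2$ added to $K_{\vartheta\varphi}$. The field equations are
\[
E_a\equiv\sum K+4\alpha\sum KK=0,
\]
where the sums run over the coordinate planes, and the unordered pairs of disjoint planes, that do not contain $a$.

The equation $E_\ell=0$ is (\ref{constraint}). The others are
\begin{equation}
E_a-E_\ell=\sum_{b\ne a,\ell}(K_{\ell b}-K_{ab})P_{ab}=0,
\end{equation}
where $P_{ab}=1+4\alpha\sum K$, summed over the planes that contain none of $\ell,a,b$. Explicitly, $P_{t\vartheta}=P$, $P_{tw}=Q$ and
\[
P_{\vartheta\varphi}=P(1+W-\iota),\quad P_{\vartheta w}=P(1-n+\ep_1W),\quad P_{ww'}=P(\rho-2n+\ep_2W).
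\]
Up to a constant factor, the determinant of this linear system for the $K_{\ell b}$ is
\begin{equation}
4PQP_{\vartheta w}-Q^2P_{\vartheta\varphi}-2\ep_1P^2P_{ww'}=P^3\Delta .
\label{det}
\end{equation}

The $t$ equation is solved, with one unknown $\nu$, by
\begin{align*}
4\alpha K_{\ell\vartheta}&=-\tfrac12g\dot x=-gy+Q\nu,\\
4\alpha pK_{\ell w}&=g(x\dot z+\tfrac12z\dot x-xz\omega)=gyz-2P\nu .
\end{align*}
The combination $QE_\vartheta-PE_w$ is free of $K_{\ell t}$ and gives $\Delta\nu=F$, where
\begin{align*}
\Delta={}&\rho(\lambda-u+\rho\iota)-n\left[4\rho(1-\ep_1z)+\rho^2z-2\ep_1(2-\ep_2z)\right],\\
F={}&-n^2\left[2-4\ep_1z+\ep_1\ep_2z^2+\rho z(2-\ep_1z)\right]+n\left[2+\rho z(2\ep-u)+2\rho\iota\right]\\
&-\rho\left[u(1-\iota)+2\ep\iota+\ep_1\iota^2\right].
\end{align*}
Substituting $zn=W$, $2n=N+\rho W$ and (\ref{N}) yields (\ref{system}) and (\ref{FD}). The one unused equation follows from the Bianchi identity, which reduces to $\theta E_\vartheta=0$.

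On any smooth horizon $\nu=\iota=0$. There the formulas are polynomial in $n=-4\alpha K_{t\vartheta}$ and $W=4\alpha pK_{tw}$, so they do not presuppose that $r$ is a good coordinate.

The field equations also follow from the Lagrangian
\begin{equation}
{\cal L}=e^{A+\Phi}\left[1+r^2s_2(H)+4\alpha s_2(H_\perp)-4\alpha r^2s_4(H)\right]
\end{equation}
at zero energy. Here $s_i$ are the elementary symmetric polynomials, and $H_\perp$ omits the two angles. The momenta conjugate to $A$, $\Phi$ and $\ln r$ are
\[
\pi_A=e^{A+\Phi}rX,\qquad\pi_\Phi=\pi_A+J,\qquad\pi_r=\pi_A+I .
\]
The equations $\pi_A'=\pi_\Phi'={\cal L}$ give (\ref{X}) and (\ref{J}). Equation (\ref{I}) follows from $\pi_r'=2{\cal L}-2e^{A+\Phi}[1+4\alpha s_2(H_\perp)]$ and the zero energy condition ${\cal L}=2e^{A+\Phi}[1+4\alpha r^2s_4(H)]$.

For a variation through solutions, the quantity
\[
\delta\pi_A-\pi_A\delta A-\pi_\Phi\delta\Phi-\pi_r\delta\ln r=e^{A+\Phi}r\,\delta X-J\,\delta\Phi-I\,\delta\ln r
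\]
has derivative $\delta{\cal L}-\delta{\cal L}=0$. Because the energy vanishes, it is unchanged by shifts of $\ell$, so at infinity we may vary at fixed $r$. It equals $-2G_4T\delta S$ on the horizon and $-2G_4\delta M$ at infinity. This is the first law.

\section{Proof of the inequalities (i)--(iii)}

\subsection{Elementary bounds}

Write $c=g_c$. Evaluating ${\cal D}$ gives $0.49<c<1/\sqrt3$ for all $p$. It also gives
\[
c\le\tfrac12\ \ (p\le4),\qquad\tfrac12\le c<0.52\ \ (4\le p\le8),\qquad c>0.52\ \ (p\ge9).
\]
Consequently, in the region (\ref{region}),
\begin{equation}
\Lambda>1.366,\quad z<3-\sqrt3,\quad\bz<1.34,\quad h\le j\le0.8c<0.462,\quad jz\le0.64c<0.37 .
\end{equation}
For the bound on $\bz$, note that $(1+\ep)z_c$ increases with $c$ and $\lambda$, and treat $p\le4$ and $p\ge4$ separately.

The zeros of $\tau_1$ lie at $1/z=\ep_1/2\pm\sqrt{(1-\ep^2)/12}$, so $\tau_1>0$ in the region. Also $\tau_2-\tau_1=\bz(1-\ep_2z/4)/3\ge0$, and
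\[
P\sigma=\lambda h\left[1-\tfrac12\bz(1+j-\tfrac14\ep_1jz)\right]\ge0 .
\]

With $\delta=N-u$, the definitions give the identities
\begin{align}
u&=k/P+h(\ep_2+\ep\ep_1z),\label{u}\\
\Gamma&=\lambda-u-h\left[2\ep-\tfrac13\ep_1z(1+4\ep)\right]\ \ge\ 1+\ep-u,\label{G}\\
\delta&=\iota(2\ep-u)+\lambda h(1-\tfrac12\bz)+h^2E,\label{delta}\\
b&=\lambda-3u^2+\rho^2\iota-2(u+\ep)\delta,\label{b}\\
2C&=N\left[3u(1-\iota)-\ep_1\iota(2-\iota)\right]-\sigma(2\rho-N),\label{C}
\end{align}
where $E=3\ep(\ep_1z-1)+\frac12\ep_1z-\frac18\ep_1z^2(1+3\ep-6\ep^2)$.

At $z=0$ we have $2n=u=k$, $\Delta=\lambda-3u^2>0$ and $F=-3u^2/2$. All the claims follow at once there, so from now on $z>0$.

\subsection{The case $D=5$}

Here $c=1/2$, $z_c=2/3$, $\Lambda=3/2$ and $h\le1/4$. The value $xz^2=16/25$ is not attained. We have $\Gamma=3-u-2h$ and $\delta=h(6-\rho\omega-3h)$.

The difference $\frac32\theta\Gamma-(6-\rho\omega-3h)$ decreases with $z$. At $z=2/3$ it equals $(\frac53-h)(1-2u)+u^2>0$. For $h>0$, (\ref{key}) therefore gives $N(1-2u)>N-u$. Hence $u>0$ and $N<1/2$. Since $u>0$ means $k>j$, this proves (ii). For $h=0$ we have $N=u<1/2$ as well.

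It follows that $b>\rho(2-u)$. Also $UW=3\rho^2Nz/\theta\le\rho^2$. So $\Delta>\rho(1-2u)>0$, which is (i).

At $z=2/3$, (\ref{C}) gives
\[
2F-W\Delta=Wb-2C\ge W[b-3u(2-u)]>0 .
\]
Thus $gx\dot z<P(5h-N)/3$. By (\ref{key}), $N\ge h(2-u)(\frac52-u)/(1-2u)\ge5h$. This proves (iii).

\subsection{Statements (i) and (ii) for $D\ge6$}

Now $\ep\le1/2$. Then $\omega\le1.45$ and $1/\iota=(1/j+1-\ep_1z/2)/\omega\ge2$. Also $E\le z/2$, so $hE\le0.185$.

We first show that
\begin{equation}
\delta\le\tfrac32(c-u)+\tfrac13\iota .
\label{db}
\end{equation}
The identity $c-u=(c-g)/P+h[1/z-1+2\ep+c-\ep_1z(c/2+\ep)]$ gives
\[
c-u\ge h\left[1/z-0.51+2\ep-\ep_1z(0.245+\ep)\right].
\]
From (\ref{delta}),
\[
\delta-\iota(c-u)-\tfrac13\iota\le h\left[1.19+4\ep-\tfrac12z(1+3\ep-2\ep^2)-0.82\,\omega\right].
\]
The first bracket exceeds the second by
\[
1/z+z(0.255+1.565\ep)-0.88-2\ep\ \ge\ \sqrt{1+6\ep}-0.88-2\ep\ >\ 0 .
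\]
Since $\iota\le1/2$, (\ref{db}) follows.

Put $b_c=\lambda-3c^2$. The function $U(u)$ is convex, with $U(0)\le0$ and $U(c)=b_c^2/(3c^2)$. Moreover $z/\theta\le3c/b_c$. Hence $UW\le Nub_c/c^2$, and (\ref{b}) gives
\[
\Delta\ge\lambda(1-u^2/c^2)+\rho^2\iota-\chi\delta,\qquad\chi=2\ep-u+\lambda u/c^2 .
\]
Here $0\le\chi\le1+7.4u\le3\rho^2$. Also $\frac32\chi<\lambda(c+u)/c^2$, as one checks at $u=0$ and $u=c$. With (\ref{db}) this proves (i).

Suppose that $x=1$. Then $z\le4/5$, so $\theta\ge(6-4u)/5$. The constraint (\ref{constraint}) gives $N\le(1+\ep)h(1+\theta/2)$. With (\ref{G}),
\[
\frac{h\Gamma}n\ge\frac{2\theta(1-u)}{2+\theta}\ge\frac{(3-2u)(1-u)}{4-u}\ge\frac34\Big(1-\frac32u\Big)>\frac{1-u/c}\Lambda .
\]
This contradicts (\ref{key}). So $x<1$, and $u>0$ by (\ref{u}). This proves (ii).

\subsection{Statement (iii) for $D\ge6$}

From (\ref{system}),
\begin{equation}
(xz^2)\,\dot{}=-\frac{2zP}{g\Delta}\,V,\qquad V=2F-(W+h)\Delta=(W-h)b+hUW-2C .
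\end{equation}
We show that $V>0$ on both faces $xz^2=16/25$ and $z=z_c$. On both, $z\ge4/5$. We use four bounds.
\begin{itemize}
\item $W\ge h$, by (\ref{key}) and (\ref{G}).
\item $h\le0.363$, since $1/h\ge z/0.37+1-z/2$.
\item $\iota\le u+\ep$, since (\ref{u}) gives $\iota-u\le\ep(h+\iota)$.
\item $\delta\le\iota(0.8+2\ep-u)$, by (\ref{delta}) and $\lambda(1-\bz/2)+0.185\le0.8\,\omega$.
\end{itemize}
The last bound and (\ref{b}) give
\[
b\ge b_1\equiv\lambda-3u^2+h(3u^2+0.4u-1.6\ep\omega-U).
\]
Put $a=2/z-1$, so that $N=(a-u)W$ and $a\le3/2$. By (\ref{C}),
\begin{equation}
V\ge WY-hb_1+\sigma(2\rho-N),\qquad Y=b_1+hU-(a-u)\left[3u(1-\iota)-\ep_1\iota(2-\iota)\right].
\label{V}
\end{equation}

We next bound $Y$. Since $\ep_1\omega(2-\iota)\ge\ep_1(1+0.8\ep)(2-\ep-u)\ge2\ep_1-u$,
\[
Y\ge\lambda\Big(1-\frac uc\Big)-3u\Big(a-\frac\lambda{3c}\Big)+h\left[u^2+(2a-1.6)u+2\ep_1a-2.32\ep\right].
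\]
Let $s=a-0.577\lambda\ge0$. On the face $xz^2=16/25$, convexity in $a$ gives $k/j=25z/16-1/z\le1.3(1.5-a)$. With (\ref{u}) this yields
\[
u\Big(a-\frac\lambda{3c}\Big)\le hs\,(2.2\ep_1-1.3\ep^2-1.3s).
\]
The same bound holds on $z=z_c$, where the left side vanishes and the right side is nonnegative. Now use $1/(4c)<0.52$ and $u^2+(2a-2.12)u\ge-(\ep_1/2-s)^2$. We obtain
\begin{align*}
\frac{Y-(\lambda-h/4)(1-u/c)}h&\ge2.9s^2-(3.6\ep_1-3.9\ep^2)s+1.154\,\ep_1\lambda-2.32\ep+\tfrac14(1-\ep_1^2)\\
&\ge0.036+1.57\ep-3.12\ep^2>0 .
\end{align*}
In the second line we minimized over $s$ and used $(3.6\ep_1-3.9\ep^2)^2\le3.6^2(\ep_1^2-\ep^2/2)$.

By (\ref{key}) and (\ref{G}) it follows that $WY\ge1.24\,h\lambda z(1+\ep-u)$. The other terms of (\ref{V}) obey
\[
b_1\le\lambda-3u^2+h(1+0.4u),\qquad2\rho-N\ge2-1.8\ep\ge\frac2\lambda,\qquad
\frac\sigma{\lambda h}\ge1-\frac\bz2-h(1-0.33\,\ep_1z).
\]
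Inserting these and $h\le0.363$,
\[
V/h\ge3u^2-(1.24\lambda z+0.146)u+z(0.47+2.49\ep+2.48\ep^2)-0.089-2\ep .
\]
Because $0.8\le\lambda z\le1.79$, the terms containing $u$ are at least $-0.27\lambda z$. With $z\ge0.8$,
\[
V/h\ge0.071-0.44\ep+1.98\ep^2>0 .
\]
This settles the face $xz^2=16/25$.

On $z=z_c$, the inequality $V>0$ and (\ref{system}) give $gx\dot z<\frac12Pz\,[h(\lambda+u)-N]$. It remains to show that $N\ge h(\lambda+u)$ there.

For $p\le8$ put $t=u/\lambda$. By (\ref{key}) it suffices that
\[
\Pi\,(1-3ct)\,\frac\Gamma\lambda-(1+t)\Big(1-\frac{\lambda t}c\Big)>0,\qquad\Pi=\frac{(1+c)\lambda}{c(\lambda+3c)} .
\]
For $p=2,3$ we have $\Pi\ge1.5$, $3c\le1.5$, $\lambda/c\ge3$ and $\Gamma/\lambda\ge3/4-t$. The left side is at least $0.125-1.1875t+5.25t^2>0$. For $4\le p\le8$ we have $z_c\ge1$, so (\ref{G}) gives $\Gamma/\lambda\ge1-t$. Also $\Pi\ge1.3$, $3c\le1.56$ and $\lambda/c\ge2.4$. The left side is at least $0.3-1.928t+4.428t^2>0$.

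For $p\ge9$ we have $z_c>1.12$ and $E>0$. The condition $xz^2\le16/25$ gives $k/j\ge25z/16-1/z$. From (\ref{u}) and (\ref{delta}), with $u<0.578$ and $\ep\le1/9$,
\[
\frac Nh-\lambda-u=\frac kj+1-2u-\frac z2-\ep z\Big(\frac12+u\Big)+hE\ \ge\ 0.9425z-\frac1z-0.156\ >\ 0 .
\]
This completes the proof of (iii).

\end{document}
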